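# The identity $p_u+p_c=1$ for planar matching pairs without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grimmett and Li proved that $p_u(G_1)+p_c(G_2)=1$ for quasi-transitive, one-ended matching pairs. We prove a dichotomy for every one-ended matching pair, with no symmetry and no bound on degrees or face sizes. If the probability that a vertex lies in an infinite open cluster is bounded away from zero, then the numbers of infinite open and closed clusters are $(1,0)$ or $(\infty,\infty)$. This gives a threshold formula for all such pairs and a criterion for the identity that contains the Grimmett–Li theorem. In particular, the identity holds for every properly embedded one-ended plane graph of minimum degree at least 7. The main tool is a short correlation inequality on a double cover.

## 1. Introduction

### 1.1 Setting

A *mosaic* is an infinite, connected, locally finite, simple, one-ended graph $M=(V,E)$, embedded in $\mathbb R^2$ so that each compact set meets finitely many vertices and edges. This includes proper embeddings in the hyperbolic plane. After a homeomorphism we may assume that the edges are polygonal. Cut vertices and unbounded faces are allowed.

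Partition the bounded faces arbitrarily into $\mathcal F_1$ and $\mathcal F_2$. Obtain $G_i$ from $M$ by joining any two vertices on a common face of $\mathcal F_i$. The locally finite graphs $(G_1,G_2)$ form a *matching pair*. Taking $\mathcal F_1=\varnothing$ gives $M$ and its matching graph $M_*$.

Each vertex is open or closed. A *1-path* is a path of open vertices in $G_1$, and a *2-path* is a path of closed vertices in $G_2$. We define $i$-rays, $i$-clusters, $u\leftrightarrow_i v$ and $u\leftrightarrow_i\infty$ accordingly. Let $N_i$ be the number of infinite $i$-clusters.

Under $\mathbb P_p$, vertices are open independently with probability $p$. For a graph $G$, let $N$ be the number of infinite open clusters, and let $\theta_v(p)$ be the probability that $v$ lies in one. As in [GL], set
$$p_c=\inf\{p:\mathbb P_p(N\ge1)=1\},\qquad p_u=\inf\{p:\mathbb P_p(N=1)=1\}.$$
Their uniform versions are
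$$\bar p_c=\inf\{p:\inf_v\theta_v(p)>0\},\qquad \bar p_u=\inf\{p:\inf_v\theta_v(p)>0,\ \mathbb P_p(N=1)=1\}.$$
The condition $\inf_v\theta_v>0$ is a variant of the uniform percolation of [Sc, HPS].

A graph is *semi-transitive* [HPS] if there is a finite set $V_0$ such that every vertex is the image of a vertex of $V_0$ under an injective homomorphism $G\to G$. Quasi-transitive graphs are examples. For a connected semi-transitive graph, $\inf_v\theta_v=\min_{V_0}\theta_v$, so
$$\bar p_c=p_c\quad\text{and}\quad\bar p_u=p_u.\tag{1}$$

### 1.2 Previous results

We study the identity
$$p_u(G_1)+p_c(G_2)=1,\tag{$*$}$$
which goes back to Sykes and Essam. These are the best results known to me. They are quoted from memory, without a literature search.

* Grimmett and Li [GL] proved $(*)$ for quasi-transitive pairs, extending the bond theorem of Benjamini and Schramm [BS2]. Their amenable case uses the non-coexistence theorem of Sheffield [Sh] and Duminil-Copin, Raoufi and Tassion [DRT], which needs periodicity. Their non-amenable case rests on mass transport.
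* Li [L2] proved $(*)$ for $(M,M_*)$ when $M$ is semi-transitive, has minimum degree at least 7, and has finite faces of bounded size.
* Without symmetry, Glazman, Harel and Zelesko [GHZ] proved that $N\in\{0,\infty\}$ on every planar graph when $p\le\frac12$. Li proved that $N=\infty$ for $p\in(p_c,1-p_c)$ on properly embedded graphs of minimum degree at least 7 [L1], and later on planar graphs with countably many classes of ends [L3]. The paper [L3] also gives a counterexample for general planar graphs.

The results in the last item extend the inequality $p_u(M)\ge1-p_c(M)$ of [GL]. They do not cover the interval from $1-p_c(M)$ to $1-p_c(M_*)$, or non-planar $G_1$, so they do not give $(*)$.

### 1.3 New results

A measure on configurations is *positively associated* if increasing events are positively correlated. A *cylinder* is an event that specifies the states of finitely many vertices.

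Call a probability measure $\mu$ *admissible* if it is tail-trivial and $\mu(\cdot\mid\xi)$ is positively associated for every cylinder $\xi$ of positive probability. All product measures are admissible, by the theorems of Kolmogorov and Harris. Admissibility is preserved by exchanging open and closed.

**Theorem A.** *Let $(G_1,G_2)$ be any matching pair, and let $\mu$ be admissible with $\inf_v\mu(v\leftrightarrow_1\infty)>0$. Then either $(N_1,N_2)=(1,0)$ a.s., or $(N_1,N_2)=(\infty,\infty)$ a.s.*

**Theorem B.** *Let $(G_1,G_2)$ be any matching pair.*

*(a) With no further hypothesis,*
$$\bar p_u(G_1)=\max\{\bar p_c(G_1),\,1-p_c(G_2)\},$$
$$1-\bar p_c(G_2)\le p_u(G_1)\le\max\{p_c(G_1),\,1-p_c(G_2)\}.$$

*(b) If $\bar p_c(G_1)+\bar p_c(G_2)<1$, then $(*)$ holds. Moreover, for every $p$, the pair $(N_1,N_2)$ is $\mathbb P_p$-a.s. equal to one of $(0,1)$, $(\infty,\infty)$, $(1,0)$.*

*(c) If $\bar p_c(G_2)=p_c(G_2)$, then $(*)$ holds if and only if $p_c(G_1)+p_c(G_2)\le1$.*

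Write $\partial K$ for the outer vertex boundary of $K$, and let $h(G)=\inf|\partial K|/|K|$ over finite non-empty $K$.

**Corollary C.**

1. *Suppose $M$ has minimum degree at least 7, or is triangle-free with minimum degree at least 5. Then the conclusions of Theorem B(b) hold for every matching pair derived from $M$. In particular,*
$$p_u(M)+p_c(M_*)=p_u(M_*)+p_c(M)=1.$$
2. *The conclusions of Theorem B(b) hold whenever $h(G_1)h(G_2)>1$.*
3. *If $G_1$ or $G_2$ is semi-transitive, then $p_u(G_1)=\max\{p_c(G_1),1-p_c(G_2)\}$.*
4. *If a subgroup of $\mathrm{Aut}(M)$ acts quasi-transitively on both $G_1$ and $G_2$, then $(*)$ holds.*

Part 4 is [GL, Theorem 1.1(a)]. We derive it to show that our results contain it, and the derivation does not distinguish amenable from non-amenable graphs.

Theorems A and B and parts 1–3 are the new results. Part 1 removes both semi-transitivity and the bound on face sizes from [L2], and allows arbitrary partitions of the faces. Section 7 shows that $(*)$ can fail in either direction for general matching pairs, so some hypothesis is needed.

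## 2. Planar preliminaries

Form a plane graph $T$ by placing a new site in each bounded face of $M$ and joining it to every vertex on that face. Declare the site open if the face is in $\mathcal F_1$, and closed otherwise. This is the usual facial-site construction [K, GL]. The graph $T$ is connected, locally finite and one-ended.

Two vertices of $V$ lie in the same 1-cluster exactly when they lie in the same open component of $T$. Infinite 1-clusters correspond bijectively to infinite open components. The same holds for 2-clusters and closed components.

Draw each added edge of $G_i$ as a fixed two-edge path through the site of a face in $\mathcal F_i$. Then *a 1-path and a 2-path are disjoint as curves*, and every ray tends to infinity in the plane.

The first lemma is standard. The proof is Timár's cycle-space argument [T].

**Lemma 1.** *Let $C$ be a non-empty connected set of vertices of $T$, and let $U$ be a component of $T-C$. The set $Z$ of vertices of $U$ adjacent to $C$ is connected in $T$. Consequently, $N_1\ge2$ implies $N_2\ge1$.*

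*Proof.* We first check that every cycle of $T$ is a sum of triangles mod 2. Modulo triangles, a passage through a facial site can be replaced by a walk along the boundary of that face. A cycle of $M$ is the sum of the boundary walks of the faces it encloses. Each such boundary walk is a sum of triangles at the facial site.

Suppose that $Z_0$ is a component of $Z$ with $Z_0\ne Z$. Let $D$ be the set of edges leaving $U$, and let $D_0$ consist of those with an endpoint in $Z_0$. A triangle contains zero or two edges of $D$. If it contains two, their endpoints in $U$ are equal or adjacent. So every triangle, and hence every cycle, contains an even number of edges of $D_0$.

Both $U$ and its complement are connected. Hence some cycle meets $D$ in exactly one edge of $D_0$ and one edge of $D\setminus D_0$. This is a contradiction.

For the last claim, let $C$ and $C'$ be distinct infinite open components of $T$, and choose $U\supseteq C'$. Then $Z$ is connected, consists of closed vertices, and separates $C$ from $C'$. It is infinite because $T$ is one-ended. ∎

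A *link* from $u\in V$ to $v\in V$ is a curve from $u$ to $v$ contained in the union of

* the points $u$ and $v$,
* the interiors of the edges of $M$ incident to $u$ or $v$, and
* the unbounded faces of $M$.

Every edge of $M$ is a link. If $u$ and $v$ are open, a link between them meets no 2-path.

A *ring* with *nodes* $y_0,\dots,y_n=y_0$ is a closed curve formed by links from $y_{j-1}$ to $y_j$, for $1\le j\le n$. When all faces are bounded, the reader may think of a closed walk in $M$.

**Lemma 2.** *For every finite non-empty $S\subset V$, some ring avoids $S$ and has winding number 1 about each point of $S$.*

*Proof.* Let $\Delta$ be a closed disc containing $S$. Choose a circle $\Gamma$, passing through no vertex, that surrounds $\Delta$ and all edges and closures of bounded faces that meet $\Delta$.

The circle meets $M$ in a finite non-empty set of points. At each such point, insert a detour along the edge to one of its endpoints and back. The resulting curve is a concatenation of curves between vertices, each passing through one face.

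If that face is unbounded, the piece is a link. If it is a bounded face $F$, then $F$ is a 2-cell, because $M$ is connected. The piece is then homotopic in $\overline F$, with fixed endpoints, to a walk on the boundary of $F$. Replace it by that walk.

All edges and closures of bounded faces used here meet $\Gamma$, so they miss $\Delta$. The winding numbers about points of $\Delta$ are therefore unchanged. ∎

## 3. The double-cover inequality

Let $\mathbb S=\mathbb R^2\cup\{\infty\}$. For distinct $a,b\in\mathbb S$, the annulus $X=\mathbb S\setminus\{a,b\}$ has a connected double cover. Call a loop in $X$ *odd* if its lifts are not closed.

A loop in the plane is odd exactly when its winding numbers about $a$ and $b$ have different parities, where the winding number about $\infty$ is 0. An odd loop meets every curve from $a$ to $b$, because the complement of an arc in $\mathbb S$ is simply connected.

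**Lemma 3.** *Let $\nu$ be positively associated, and let $a,b,x$ be distinct points of $V\cup\{\infty\}$. Let $\sigma$ be an odd ring in $\mathbb S\setminus\{a,b\}$ with nodes $y_0,\dots,y_n$. Then*
$$\nu(a\not\leftrightarrow_2 b)\ \ge\ \tfrac14\min_j\nu(y_j\leftrightarrow_1x)^2 .$$

*Proof.* Put $\delta=\min_j\nu(y_j\leftrightarrow_1x)$. Let $x^+$ and $x^-$ be the two lifts of $x$. Lift $\sigma$ to a curve through points $\tilde y_0,\dots,\tilde y_n$. Since $\sigma$ is odd, $\tilde y_0$ and $\tilde y_n$ are the two different lifts of $y_0$.

Let $O$ be the event that at least one of $a,b$ is an open vertex. For $s\in\{+,-\}$, let $A_j^s$ be the union of $O$ and the event

> some 1-path from $y_j$ to $x$ avoids $a$ and $b$, and its lift starting at $\tilde y_j$ ends at $x^s$.

When $x=\infty$, the path is a ray, regarded as a curve ending at $\infty$. The event is still measurable, since the sign is determined once the ray has permanently left a disc containing $a$ and $b$.

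The events $A_j^s$ are increasing, and
$$A_j^+\cup A_j^-\supseteq\{y_j\leftrightarrow_1x\},\qquad A_n^{-s}=A_0^{s}.$$
We can therefore choose signs $s_0,\dots,s_n$ such that $\nu(A_j^{s_j})\ge\delta/2$ for all $j$, and $s_n=-s_0$. For some $j$ we have $s_{j-1}\ne s_j$. Positive association gives
$$\nu\big(A_{j-1}^{s_{j-1}}\cap A_j^{s_j}\big)\ge\delta^2/4 .$$

It remains to show that $a\not\leftrightarrow_2b$ on this intersection. This is clear on $O$. Off $O$, the two 1-paths and the link from $y_{j-1}$ to $y_j$ form a loop based at $x$. This loop lifts to a curve joining $x^+$ and $x^-$, so it is odd. Both $y_{j-1}$ and $y_j$ are open, so a 2-path from $a$ to $b$ would be disjoint from the loop. That is impossible. ∎

Moving a point along a curve until one of two alternatives gives way to the other is an idea also used in [DRT] and [GHZ]. I do not know an earlier source for applying it to the sheets of a double cover.

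## 4. Proof of Theorem A

Put $c=\inf_v\mu(v\leftrightarrow_1\infty)>0$. For finite $B\subset V$, let $\mathcal G_B$ be the $\sigma$-field generated by the states outside $B$.

**Lemma 4.** *Let $\nu=\mu(\cdot\mid\xi)$, where $\xi$ is a cylinder of positive probability. Then $\nu(y\leftrightarrow_1\infty)\ge c/2$ for all but finitely many $y$.*

*Proof.* By tail triviality and backward martingale convergence, $\mu(\xi\mid\mathcal G_B)\to\mu(\xi)$ in $L^1$ as $B\uparrow V$. So we can fix $B$ with $|\nu(D)-\mu(D)|\le c/4$ for all $D\in\mathcal G_B$.

For $y\notin B$, let $D_y\in\mathcal G_B$ be the event that some 1-ray from $y$ avoids $B$. If $y\leftrightarrow_1\infty$ but $D_y$ fails, then $y$ lies in a finite open component of $G_1-B$ adjacent to $B$. In each configuration there are only finitely many such $y$.

By bounded convergence, $\mu(D_y)\ge3c/4$ for all but finitely many $y$. For these $y$ we have $\nu(D_y)\ge c/2$. ∎

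The events $\{N_i\ge1\}$ are tail events, so $N_1\ge1$ a.s. If $N_2=0$ a.s., then Lemma 1 gives $N_1=1$ a.s. Assume from now on that $N_2\ge1$ a.s.

We use twice the following consequence of Lévy's zero–one law: if $\mu(H)>0$, then $\mu(H\mid\xi)$ is arbitrarily close to 1 for suitable cylinders $\xi$.

### Step 1: $N_1=\infty$ almost surely

Suppose not. By countability, there are $m\ge1$ and distinct vertices $a,x_1,\dots,x_m$ for which the following event $H$ has positive probability:

> $a\leftrightarrow_2\infty$, the vertices $x_1,\dots,x_m$ lie in distinct infinite 1-clusters, and there is no other infinite 1-cluster.

Put $\delta=c/(4m)$. Choose a cylinder $\xi$ such that $\nu=\mu(\cdot\mid\xi)$ satisfies
$$\nu(H^c)<\delta^2/4.\tag{2}$$
By Lemma 4, all but finitely many $y$ satisfy
$$\sum_{k=1}^m\nu(y\leftrightarrow_1x_k)\ge c/2-\delta^2/4\ge c/4 .$$
Give each such $y$ a label $k$ with $\nu(y\leftrightarrow_1x_k)\ge\delta$.

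If two neighbours in $M$ had different labels $k$ and $l$, positive association would give $\nu(x_k\leftrightarrow_1x_l)\ge\delta^2$, contradicting (2). Since $M$ is one-ended, all vertices outside some finite set $S\ni a$ therefore have the same label $k$.

Take a ring around $S$ from Lemma 2. Lemma 3, with $b=\infty$ and $x=x_k$, gives $\nu(a\not\leftrightarrow_2\infty)\ge\delta^2/4$. This contradicts (2).

### Step 2: $N_2=\infty$ almost surely

Suppose not. Then for some finite non-empty $W\subset V$, the event
$$H=\{\text{every infinite 2-cluster meets }W\}$$
has positive probability. Put $\eta=(c^2/64)^{|W|}$. Choose a cylinder $\xi$ such that $\nu=\mu(\cdot\mid\xi)$ satisfies $\nu(H^c)<\eta/4$.

By Lemmas 2 and 4, there is a ring $\sigma$ that avoids $W$, winds once about each vertex of $W$, and whose nodes satisfy $\nu(y_j\leftrightarrow_1\infty)\ge c/2$. Fix a disc containing $\sigma$ and $W$, and let $B$ be a finite set containing all vertices in that disc.

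The measure $\nu$ is tail-trivial, since $\nu\ll\mu$. By backward martingale convergence, we may take $B$ so large that, with $\nu$-probability greater than $3/4$,
$$\nu(y_j\leftrightarrow_1\infty\mid\mathcal G_B)>c/4\quad\text{for all }j.\tag{3}$$
By Markov's inequality, with $\nu$-probability greater than $3/4$,
$$\nu(H^c\mid\mathcal G_B)<\eta.\tag{4}$$

For $b\notin B$, let $R_b\in\mathcal G_B$ be the event that some 2-ray from $b$ avoids $B$. Almost surely some $R_b$ occurs. So we can fix $b$ such that $R_b$, (3) and (4) hold together with positive probability. Since $R_b\cap\{b\not\leftrightarrow_2W\}\subseteq H^c$, on this event we also have, almost surely,
$$\nu(b\not\leftrightarrow_2W\mid\mathcal G_B)<\eta.\tag{5}$$

The finitely many conditional probabilities in (3) and (5) are a.s. limits of conditional probabilities given finite subsets of $V\setminus B$. Hence there is a cylinder $\xi'$ with $\nu(\xi')>0$ such that $\nu'=\mu(\cdot\mid\xi\cap\xi')$ satisfies
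$$\nu'(y_j\leftrightarrow_1\infty)>c/4\ \text{ for all }j,\qquad \nu'(b\not\leftrightarrow_2W)<\eta.\tag{6}$$

The measure $\nu'$ is positively associated. The ring $\sigma$ has winding number 1 about each $a\in W$ and 0 about $b$. Lemma 3 with $x=\infty$ gives
$$\nu'(a\not\leftrightarrow_2b)\ge c^2/64\qquad\text{for each }a\in W.$$
These events are increasing, so $\nu'(b\not\leftrightarrow_2W)\ge\eta$. This contradicts (6) and proves Theorem A. ∎

## 5. Proof of Theorem B

Under $\mathbb P_p$, the closed vertices form a site percolation of density $1-p$ on $G_2$. Applying Theorem A to each of the two states gives
$$p>\bar p_c(G_1)\ \Longrightarrow\ (N_1,N_2)=(1,0)\text{ a.s. or }(\infty,\infty)\text{ a.s.},\tag{7}$$
$$1-p>\bar p_c(G_2)\ \Longrightarrow\ (N_1,N_2)=(0,1)\text{ a.s. or }(\infty,\infty)\text{ a.s.}\tag{8}$$
All the thresholds are at most 1, as one sees by taking $p=1$.

**(a)** If $p>\max\{p_c(G_1),1-p_c(G_2)\}$, then $N_1\ge1$ and $N_2=0$ a.s. Lemma 1 then gives $N_1=1$ a.s. This proves the upper bound on $p_u(G_1)$. Since $\bar p_c\ge p_c$, it also proves
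$$\bar p_u(G_1)\le\max\{\bar p_c(G_1),1-p_c(G_2)\}.$$

Conversely, suppose that $\inf_v\theta_v(p)>0$ on $G_1$ and that $N_1=1$ a.s. Then $p\ge\bar p_c(G_1)$. Theorem A gives $N_2=0$ a.s., so $p\ge1-p_c(G_2)$. This proves the formula for $\bar p_u(G_1)$.

The lower bound on $p_u(G_1)$ follows from (8).

**(b)** Every $p$ satisfies the hypothesis of (7) or of (8). This gives the three alternatives. In particular, $N_1=1$ a.s. if and only if $N_2=0$ a.s., and $(*)$ follows.

**(c)** Part (a) and the inequality $p_u\ge p_c$ give
$$p_u(G_1)=\max\{p_c(G_1),1-p_c(G_2)\}.\tag{9}$$
The claim follows. ∎

## 6. Proof of Corollary C

### Part 2

We need the bound
$$\bar p_c(G)\le\frac1{1+h(G)}.\tag{10}$$
It follows from the argument of [BS1, Theorem 2], which we recall. Write $h=h(G)$.

Explore the open cluster $K$ of $v$ one vertex at a time, starting at $v$ and reading the states from an i.i.d. Bernoulli($p$) sequence $X_1,X_2,\dots$. If $K$ is finite or empty, the exploration stops at some $n\ge1$ with
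$$X_1+\dots+X_n=|K|\le n/(1+h).$$
For $p>1/(1+h)$, there is a positive probability that $X_1+\dots+X_n>n/(1+h)$ for all $n\ge1$. This probability does not depend on $v$, which proves (10).

If $h(G_1)h(G_2)>1$, then (10) gives $\bar p_c(G_1)+\bar p_c(G_2)<1$, and Theorem B(b) applies. ∎

### Part 1

Since $h(G_i)\ge h(M)$, it suffices to show that $h(M)\ge5/4$. Sharper isoperimetric estimates of this kind are due to Haslegrave and Panagiotis [HP]. We include a proof of the bound we need. Put $(d,g)=(7,3)$ in the first case and $(d,g)=(5,4)$ in the triangle-free case.

*Filling holes.* Given a finite non-empty $K_0\subset V$, let $U$ be the infinite component of $M-(K_0\cup\partial K_0)$. Put $B=\partial U$ and $K=V\setminus(U\cup B)$. Then $K$ is finite, $K\supseteq K_0$, and $\partial K=B\subseteq\partial K_0$. So it suffices to bound $|B|/|K|$ from below.

Let $k=|K|$ and $b=|B|$. Let $e$ count the edges inside $K$, and let $t$ count those between $K$ and $B$. Then
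$$dk\le2e+t,\qquad t\ge b.$$

*A first bound.* Let $J$ be the plane graph on $K\cup B$ with these $e+t$ edges. Contracting a finite tree in $U$ produces a star with leaf set $B$, otherwise disjoint from $J$. Tracing around this star gives a Jordan curve through all of $B$, with the rest of $J$ on one side.

Place a mirror copy of $J$ on the other side, sharing the vertices of $B$. The result is a simple planar graph with $2k+b$ vertices and $2e+2t$ edges.

* If $g=3$, add $b-1$ edges along the curve. Euler's bound gives $2e+2t+b-1\le3(2k+b)-6$.
* If $g=4$, the doubled graph is triangle-free, so $2e+2t\le2(2k+b)$.

In both cases $2e+2t\le(d-1)k+2b$. Hence
$$k+t\le2b.\tag{11}$$
Since $t\ge b$, we obtain $b\ge k$. As $K_0$ was arbitrary, $h(M)\ge1$.

*Improving the bound.* Let $L$ be the set of vertices of $K$ adjacent to $B$, and put $\ell=|L|$. Since $\partial(K\setminus L)\subseteq L$ and $h(M)\ge1$, we have $\ell\ge k/2$.

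All of $L$ lies on the unbounded face of the induced graph $M[K]$, because $B\cup U$ is connected and unbounded. In each component of $M[K]$, every bounded face has length at least $g$. Euler's formula, applied to each component and summed, gives $(g-2)e\le gk-\ell$.

In both cases it follows that $2e\le(d-1)k-\ell$. Therefore $t\ge k+\ell\ge3k/2$, and (11) gives $b\ge5k/4$. ∎

### Part 3

If $G_1$ is semi-transitive, combine (1) with the formula for $\bar p_u(G_1)$ in Theorem B(a). If $G_2$ is semi-transitive, combine (1) with (9). ∎

### Part 4

By part 3, it suffices to show that $N_1\ge1$ a.s. whenever $1-p<p_c(G_2)$. This is a standard consequence of sharpness.

We use the following theorem [AV]: for subcritical site percolation on a quasi-transitive graph, the cluster size has an exponential tail, uniformly in the starting vertex.

The graph $G_2$ has finitely many edge orbits under the given group, so $d_M$ is at most a constant multiple of $d_{G_2}$. Hence there are $A,\alpha>0$ with
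$$\mathbb P_p(u\leftrightarrow_2v)\le Ae^{-\alpha d_M(u,v)}\qquad\text{for all }u,v.$$
By quasi-transitivity and compactness, $M$ contains a bi-infinite geodesic $(v_i)_{i\in\mathbb Z}$.

Suppose that $N_1=0$ a.s. Let $C$ be the union of $\{v_{-n},\dots,v_n\}$ and all open components of $T$ that meet or neighbour this set. Then $C$ is finite and connected, and all its outside neighbours are closed.

Apply Lemma 1 to the infinite component of $T-C$. The set $Z$ is connected and consists of closed vertices. Considering the last visit of the geodesic to $C$ in each direction shows that $Z$ contains $v_{-i}$ and $v_j$ for some $i,j>n$. Thus
$$1\le\sum_{i,j>n}Ae^{-\alpha(i+j)},$$
which is false for large $n$. ∎

## 7. The identity can fail in either direction

**A sum greater than 1.** Let $M=C_4\times\mathbb N$, drawn as nested squares, and take the pair $(M,M_*)$. For $p<1$, infinitely many of the squares are entirely closed. Hence $p_u(M)=p_c(M_*)=1$. This graph is semi-transitive, so the maximum in Corollary C(3) cannot be omitted.

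**A sum less than 1.** Let $M=\mathbb Z^2$, and let $\mathcal F_1$ consist of the faces in $\{x\le0\}$. Put $H_-=\{x\le0\}$ and $H_+=\{x\ge1\}$.

We use two classical facts about site percolation (see [K]): $p_c(\mathbb Z^2)>\frac12$, and a half-plane of $\mathbb Z^2_*$ has critical value $1-p_c(\mathbb Z^2)$. They give $p_c(G_2)<\frac12$.

Take $p=\frac12$. There is no 1-ray in $H_+$ and no 2-ray in $H_-$. Within $H_-$ there is an infinite 1-cluster $C$, which is unique by Lemma 1 applied to that half-plane.

By independence and vertical ergodicity, there are arbitrarily large positive and negative $n$ for which $(0,n)\in C$ and $(1,n)$ starts a 2-ray in $H_+$. For each such $n$, form a barrier from a ray in $C$ starting at $(0,n)$, the edge to $(1,n)$, and the 2-ray. This barrier crosses the line $x=\frac12$ exactly once.

A 1-ray not connected to $C$ avoids all these barriers, so it crosses that line only finitely often. It therefore ends in $H_-$ or in $H_+$, and both are impossible. Thus $N_1=1$ a.s., and
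$$p_u(G_1)+p_c(G_2)<1.$$
Since $N_2\ge1$ here, this example also shows that the uniformity hypothesis in Theorem A cannot be weakened to the existence of an infinite open cluster.
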